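\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\hyp}{\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)}

\title[$\bz_p\times\bz_p$ actions and first homology]{$\bz_p\times\bz_p$ actions on four-manifolds with nontrivial first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S17, 57S25; Secondary 57K40, 14J27}

\begin{document}

\begin{abstract}
McCooey proved that a closed four-manifold with $H_1=0$ and a locally linear, homologically trivial $\bz_p\times\bz_p$ action has an intersection form which splits into summands of rank one and two. He asked whether the hypothesis on $H_1$ can be removed. We show that it cannot: for every odd prime $p$, there is a smooth action of this kind on a spin four-manifold with nonzero signature. On the other hand, for $p\ge5$ the splitting theorem and its equivariant refinement hold whenever $H_1$ is finite. For definite forms and large $p$, no hypothesis on $H_1$ is needed.
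\end{abstract}
\maketitle

\section{Introduction}

Call a unimodular form \emph{split} if it is an orthogonal sum of copies of $(\pm1)$ and $H=\hyp$. The work of Orlik and Raymond~\cite{OR}, Fintushel~\cite{Fintushel} and Yoshida~\cite{Yoshida} in the 1970s showed that a smooth torus or circle action forces the intersection form of a simply connected four-manifold $M$ to split. Huck~\cite{Huck} gave a cohomological proof for circle actions with $H_1(M)=0$, under a local regularity condition, and Huck and Puppe~\cite{HP} extended it to arbitrary $H_1(M)$. McCooey~\cite{Mc} found that a finite group is enough: if $H_1(M)=0$ and $\bz_p\times\bz_p$ acts locally linearly and homologically trivially, the form splits. His paper ends by asking whether $H_1(M)$ may be arbitrary here too.

The answer is no. For each odd prime $p$, and $k=p(p^2-1)/24$, we construct a smooth $\bz_p\times\bz_p$ action, trivial on integral homology, on a closed four-manifold with $H_1=\bz^{2k+1}\oplus\bz_2$ and intersection form $k(-E_8)\oplus4kH$. A fiber sum of two copies is spin (Theorem~\ref{counter}). For $p=3$, every even unimodular form occurs after the addition of enough copies of $H$.

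The theorem does extend well beyond the case $H_1(M)=0$. We prove that the form splits whenever $H_1(M)$ is finite, provided that $p\ge5$ or that $p$ does not divide $|H_1(M)|$ (Theorem~\ref{finite}). If $b_2(M)\ge3$, the action is then the connected sum of the restriction of a torus action and an action on a rational homology sphere (Theorem~\ref{decomp}). With no assumption on $H_1(M)$, a definite form must be diagonalizable once $p>3^{b_2(M)}$ (Theorem~\ref{definite}). The cases we leave open are listed in the last section. In particular, we have no counterexample for $p=2$.

Three later papers are close to this one. McCooey's preprint~\cite{Mc2} considers torsion-free $H_1(M)$. Its exclusion of rank two actions rests on a collapsing statement to which Hambleton and Pamuk~\cite{HaPa} gave a counterexample, and we use none of its results, but Lemma~\ref{unipotent} develops an idea from it. Hambleton and Pamuk allow arbitrary $H_1(M)$ and bound the rank of a group acting with discrete singular set. Their conjecture for general singular sets follows from our analysis when $p\ge5$ (Corollary~\ref{rank}). Finally, Catanese, Liu and Sch\"utt~\cite{CLS} obtained actions of all finite abelian groups of rank two which are trivial on \emph{rational} cohomology, by logarithmic transformations along singular fibers of elliptic modular surfaces and their pullbacks. Their integrally trivial examples have order two or three. Our construction also starts from a modular surface, but we reglue the singular fibers through a cobordism which does not respect the fibration. This keeps $p$-torsion out of the homology and makes the form even.

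\section{The singular set when $H_1(M)\neq0$}\label{singular}

Throughout, $M$ is a closed, connected, oriented topological four-manifold, $p$ is prime, and $G=\bz_p\times\bz_p$. Coefficients are integral unless indicated, and the intersection form is defined on $H_2(M)/\text{torsion}$. In Sections~\ref{singular}--\ref{sum}, actions are effective, locally linear, and trivial on $H_*(M)$, unless we say otherwise. By duality they are also trivial on $H^*(M)$. We identify $H^2(G)$ with the character group $\widehat G$.

If $K\subset G$ has order $p$, then $M^K$ is a disjoint union of points and closed surfaces, and $\chi(M^K)=\chi(M)$ by the Lefschetz formula. We call these surfaces \emph{singular surfaces}. They are orientable if $p$ is odd, and two of them can meet only in $M^G$. Each component of $M^G$ is a point or, when $p=2$, possibly a circle. Near an isolated fixed point, $G$ acts on $\bc^2$ by two characters which form a basis of $\widehat G$. Exactly two singular surfaces pass through such a point, and they are transverse there.

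A \emph{necklace} of length $n\ge2$ consists of distinct isolated fixed points $x_i$ and singular spheres $S_i$, indexed by $i\in\bz_n$, such that $G$ rotates $S_i$ with poles $x_i$ and $x_{i+1}$. When $H_1(M)=0$ and $b_2(M)\ge3$, the singular set is one necklace~\cite{Mc}. We want to know how much of this picture survives in general.

We use the Borel spectral sequence $H^i(G;H^j(M))\Rightarrow H_G^{i+j}(M)$, for which see~\cite{tD}. It need not collapse, but it has few rows, and this is enough to control the action on $M^K$. For torsion-free $H_1(M)$, the idea of using the filtration in this way appears in~\cite[\S4]{Mc2}, where it is traced to Assadi.

\begin{lem}\label{unipotent}
Let $p\ge5$, let an elementary abelian $p$-group $A$ act on $M$, and let $K\subset A$ have order $p$. Then $A$ acts trivially on $H^*(M^K)$.
\end{lem}

\begin{proof}
Put $F=M^K$. Since $H^j_K(M,F)=H^j(M/K,F)$ vanishes for $j\ge5$, restriction and the K\"unneth formula give $A$-isomorphisms
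\[
H^5_K(M)\cong H^1(F)\otimes\fp,\qquad
H^6_K(M)\cong\bigl(H^0(F)\oplus H^2(F)\bigr)\otimes\fp.
\]
An element $h\in A$ acts on the Borel spectral sequence of $K$, and acts trivially on $E_2$. The groups $H^j(M)$ are free abelian for $j=0,1,4$, so $E_2^{i,j}=0$ for these $j$ and odd $i$. Thus at most three terms are nonzero in total degree $5$, and at most four in total degree $6$. It follows that $(h-1)^3=0$ on $H^1(F)\otimes\fp$, and that $(h-1)^4=0$ on $H^0(F)\otimes\fp$.

If $h$ moved a component of $F$, then $H^0(F)\otimes\fp$ would contain the regular representation $\fp[h]/(h-1)^p$, on which $(h-1)^4\ne0$. So $h$ preserves each component. It also preserves their orientations, since its order is odd. If $h$ acted nontrivially on $H^1(F)$, it would have a primitive $p$th root of unity $\zeta$ as an eigenvalue. Then $(\zeta-1)^3/p$ would be an eigenvalue of the integer matrix $(h-1)^3/p$. But its norm is $p^{4-p}$, which is not an integer.
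\end{proof}

\begin{prop}\label{general}
Let $G$ act on $M$, with $p\ge5$ and $H_1(M)$ arbitrary. Then $M^G$ consists of exactly $\chi(M)$ points, and the singular set is a disjoint union of necklaces and invariant tori. A torus fixed by $K$ carries a free action of $G/K$.
\end{prop}

\begin{proof}
Let $K$ have order $p$, and let $h\in G-K$. By the lemma, $h$ fixes the isolated points of $M^K$ and preserves each surface $F\subset M^K$. It acts nontrivially on $F$, since $M^G$ is finite, but trivially on $H^*(F)$. Hence it has exactly $\chi(F)$ fixed points there. So $F$ is a sphere with two fixed points or a torus with none, and $|M^G|=\chi(M^K)=\chi(M)$. The spheres close up into necklaces because each fixed point lies on exactly two of them.
\end{proof}

Hambleton and Pamuk~\cite{HaPa} conjectured that a finite group acting homologically trivially on $M$, with $\chi(M)\ne0$, has $p$-rank at most two for odd $p$. We note in passing that only $p=3$ remains.

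\begin{cor}\label{rank}
If $\chi(M)\ne0$ and $p\ge5$, then $A=(\bz_p)^3$ has no effective, locally linear, homologically trivial action on $M$.
\end{cor}

\begin{proof}
A subgroup $G\subset A$ of rank two would have a fixed point $x$. This point is isolated in $M^K$ for all but two of the $p+1$ subgroups $K\subset G$ of order $p$. By Lemma~\ref{unipotent}, $A$ fixes $x$. But $SO(4)$ has no subgroup isomorphic to $A$.
\end{proof}

We turn to the case of finite $H_1(M)$. Let $\alpha,\beta$ be a basis of $\widehat G$, and let $R=\fp[\alpha,\beta]$ be the polynomial subring of $H^*(G;\fp)$ generated by their reductions. The Localization Theorem~\cite[III.3]{tD} implies that every element of the kernel of
\[
H_G^*(M;\fp)\longrightarrow H_G^*(M^G;\fp)
\]
is annihilated by a nonzero element of $R$. If $C$ is a component of $M^G$, then $H_G^2(C)=\widehat G$, because $C$ is a point or a circle and $H^1(G)=0$. A class in $H^2_G(M)$ therefore restricts to a function from $\pi_0(M^G)$ to $\widehat G\subset R$. The next lemma takes the place of the collapsing arguments of Edmonds~\cite{Ed} and McCooey~\cite{Mc}.

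\begin{lem}\label{indep}
Suppose $H_1(M)$ is finite and $b=b_2(M)\ge1$.
\begin{enumerate}
\item If $b\ge3$, then $M^G\ne\emptyset$.
\item If $M^G\ne\emptyset$, there are classes $u_1,\dots,u_b\in H_G^2(M)$ and a product $\omega=u_ku_l$ such that the functions $1,u_1,\dots,u_b,\omega\colon\pi_0(M^G)\to R$ are linearly independent over $R$. In particular, $M^G$ has at least $b+2$ components.
\end{enumerate}
\end{lem}

\begin{proof}
The edge homomorphism to the top row of the spectral sequence is an $R$-linear map $\int\colon H_G^*(M;\fp)\to H^{*-4}(G;\fp)$. For $u,v\in H^2_G(M)$, the number $\int uv$ is the intersection number mod $p$ of their images in $H^2(M)$. Since $H^1(M)=0$, the image of $H_G^2(M)$ in $H^2(M)$ is the kernel of
\[
d_3\colon H^2(M)\to H^3(G)\cong\bz_p.
\]

This kernel maps onto a subspace of dimension at least $b-1$ in the nondegenerate space $(H^2(M)/\text{torsion})\otimes\fp$. If $b\ge3$, then $b-1>b/2$, so the subspace is not totally isotropic. Hence $\int uv\ne0$ for some $u,v$. No nonzero element of $R$ annihilates $uv$, and localization gives (1).

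If there is a fixed point, $H^*(G)$ injects into $H_G^*(M)$, so $d_3$ vanishes on $H^2(M)$. Let $u_1,\dots,u_b$ lift a basis of $H^2(M)/\text{torsion}$. The matrix $(\int u_iu_j)$ is invertible over $\fp$, and we choose $\omega=u_ku_l$ with $\int\omega\ne0$. Suppose that $r_0+\sum r_iu_i+r\omega=0$ in $H^*_G(M;\fp)$, with coefficients in $R$. Applying $\int$ gives $r=0$. Multiplying by each $u_j$ and applying $\int$ then gives $r_1=\dots=r_b=0$. Doing the same with $\omega$ gives $r_0=0$. By localization, the classes remain independent on $M^G$.
\end{proof}

From now on we refer to the following hypothesis:
\begin{equation}\tag{$*$}
\text{$H_1(M)$ is finite, and either $p\ge5$ or $p$ does not divide $|H_1(M)|$.}
\end{equation}

\begin{prop}\label{one}
Assume $(*)$, and suppose that $b=b_2(M)\ge1$ and $M^G\ne\emptyset$. Then $M^G$ consists of $b+2$ points, all lying on a single necklace.
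\end{prop}

\begin{proof}
We first show that there are $b+2$ fixed points and that each lies on a necklace. For $p\ge5$ this is Proposition~\ref{general}. Otherwise $\dim H^*(M;\fp)=b+2$, and we use the Smith inequality $\dim H^*(M^P;\fp)\le b+2$ for subgroups $P\subset G$. With $P=G$, it combines with Lemma~\ref{indep} to show that $M^G$ consists of $b+2$ isolated points. With $P=K$ of order $p$, it combines with $\chi(M^K)=b+2$ to give $H^1(M^K;\fp)=0$. So all singular surfaces are spheres. Such a sphere, if it passes through a fixed point, is invariant and is rotated near that point. It therefore contains exactly two fixed points, as required.

The necklaces contain $b+2$ spheres in all. Let $\mathcal W$ be the $\fp$-vector space of functions $w\colon M^G\to\widehat G$ with the following property: if one of these spheres is fixed by $K$ and has poles $x,x'$, then $w(x)|_K=w(x')|_K$. The two subgroups associated with a fixed point generate $G$, so $w$ is determined by these $b+2$ restrictions. Thus $\dim\mathcal W\le b+2$. Every class in $H_G^2(M)$ gives an element of $\mathcal W$, since the spheres are connected. By Lemma~\ref{indep}, the constants $\alpha,\beta$ and the functions $u_1,\dots,u_b$ form a basis of $\mathcal W$.

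Let $e$ be the function equal to $1$ on the fixed points of one necklace and $0$ on the others. Then $\alpha e$ and $\beta e$ belong to $\mathcal W$, so
\[
\alpha e=\ell+\sum a_iu_i,\qquad \beta e=\ell'+\sum a_i'u_i,
\]
with $\ell,\ell'\in\widehat G$ and $a_i,a_i'\in\fp$. Multiply the first equation by $\beta$ and the second by $\alpha$. Independence over $R$ gives $a_i\beta=a_i'\alpha$, so all $a_i$ vanish. Hence $e$ is constant, and there is only one necklace.
\end{proof}

The restriction on small primes cannot be dropped from this proposition. The Burniat and Kulikov surfaces with $c_1^2=6$ are branched $G$-covers of a del Pezzo surface, for $p=2$ and $p=3$ respectively. They have finite $H_1$, and their second cohomology is the Picard group, which is generated by invariant curves~\cite[Theorem 1.2]{Coughlan}. So the actions are homologically trivial. Yet singular surfaces of positive genus pass through the fixed points.

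\section{Splitting the intersection form}\label{form}

By a \emph{cycle} in an integral lattice we mean a family $\sigma_i$, indexed by $i\in\bz_n$ with $n\ge3$, such that $\sigma_i\cdot\sigma_{i+1}=\pm1$ and all other pairs with distinct indices are orthogonal. The spheres of a necklace of length $n\ge3$ give a cycle. The splitting assertion in the next lemma is due to Huck and Yoshida (see~\cite[Lemma 4.2]{Huck}).

\begin{lem}\label{cycle}
Suppose a cycle $\sigma_1,\dots,\sigma_n$ spans a lattice $\Lambda$ of rank at most $n-2$. Then $\sigma_1,\dots,\sigma_{n-2}$ is a basis of $\Lambda$, and $\Lambda$ is unimodular and split. If $\Lambda$ is positive definite, then $\sum_i\sigma_i\cdot\sigma_i=3(n-2)$.
\end{lem}

\begin{proof}
The matrix $(\sigma_i\cdot\sigma_{j+1})_{1\le i,j\le n-2}$ is triangular with diagonal entries $\pm1$. So the map $\Lambda\to\bz^{n-2}$ given by pairing with $\sigma_2,\dots,\sigma_{n-1}$ takes $\sigma_1,\dots,\sigma_{n-2}$ to a basis. By the rank assumption it is an isomorphism. This gives the asserted basis, and shows that $\Lambda$ is unimodular.

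The basis is a \emph{chain}: consecutive members have product $\pm1$, and other distinct members are orthogonal. Any unimodular chain has a member $\sigma_i$ of square $0$ or $\pm1$, since otherwise its leading principal minors, starting from the empty minor $1$, would increase strictly in absolute value. If the square is $\pm1$, split off $\sigma_i$. If it is $0$, split off the span of $\sigma_i$ and a neighbor, which is $H$ or $(1)\oplus(-1)$. In both cases the other members project to a chain which is a basis of the orthogonal complement. By induction, $\Lambda$ is split.

Suppose $\Lambda$ is positive definite. If $n=3$, each $\sigma_i$ generates $\Lambda=(1)$, and the sum is $3$. If $n\ge4$, choose $\sigma_i$ of square $1$ and project the other members to $\sigma_i^\perp$. The result is a cycle of length $n-1$ and rank $n-3$, whose sum of squares is smaller by $3$. Induction completes the proof.
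\end{proof}

\begin{thm}\label{finite}
Let $\bz_p\times\bz_p$ act effectively, locally linearly and homologically trivially on a closed, connected, oriented four-manifold $M$ with $H_1(M)$ finite. If $p\le3$, assume that $p$ does not divide $|H_1(M)|$. Then the intersection form of $M$ is split.
\end{thm}

\begin{proof}
Unimodular forms of rank at most two are split, so assume $b=b_2(M)\ge3$. Lemma~\ref{indep} and Proposition~\ref{one} give a cycle of length $b+2$ in a lattice of rank $b$. By Lemma~\ref{cycle} it spans a split unimodular sublattice of rank $b$, which must be the whole lattice.
\end{proof}

When $H_1(M)$ is infinite, a necklace need not satisfy the rank assumption of Lemma~\ref{cycle}. It does satisfy a version mod $p$, and for definite forms this can be enough.

\begin{thm}\label{definite}
Let $M$ have a definite intersection form of rank $b\ge1$, and let $H_1(M)$ be arbitrary. If $\bz_p\times\bz_p$ acts effectively, locally linearly and homologically trivially on $M$ for some prime $p>3^b$, then the form is diagonalizable.
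\end{thm}

\begin{proof}
Orient $M$ so that the form is positive. Since $p\ge5$, Proposition~\ref{general} applies. The $G$-signature formula holds for locally linear actions on four-manifolds (\cite[14B]{Wall}, with the normal bundles of~\cite[9.3]{FQ}). For $g\ne1$ it reads
\[
b=\sum_F(F\cdot F)\csc^2\frac{\psi_F}2-\sum_x\cot\frac{\psi_x}2\cot\frac{\psi_x'}2.
\]
Here $F$ and $x$ run over the surfaces and isolated points of $M^g$, and $\psi_F,\psi_x,\psi'_x$ are the normal rotation angles. Add these equations over all $g\ne1$. A singular surface $F$ contributes $(F\cdot F)(p^2-1)/3$. A point $x$ is fixed by all of $G$, so its two angles run independently over the nonzero multiples of $2\pi/p$, and it contributes zero. Hence
\begin{equation}\label{three}
\sum_F F\cdot F=3b,
\end{equation}
where the sum is over all singular surfaces. Every term is nonnegative.

Each singular surface $F$ is invariant, with its orientation. The groups $H^j(M,M-F)$ vanish for $j<2$, so the generator in degree two has an equivariant lift. This gives a class $u_F\in H_G^2(M)$ lifting the Poincar\'e dual of $F$. If $F$ is a torus, some $h\in G$ acts freely on it, and the dual of $F$ restricts on $F$ to a class pulled back from $F/\langle h\rangle$. So $p$ divides $F\cdot F$. As $p>3^b\ge3b$, we get $F\cdot F=0$.

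Now consider a necklace $S_1,\dots,S_n$, with homology classes $\sigma_i$. Let $t_i\in\widehat G$ be the character of the oriented tangent plane of $S_i$ at $x_i$. The group $H_G^2(S_i,x_{i+1})\cong\bz$ is generated by a Thom class, which restricts to $t_i$ at $x_i$. Therefore
\[
u(x_i)-u(x_{i+1})=\langle u,\sigma_i\rangle\,t_i\qquad\text{for }u\in H^2_G(M).
\]
Taking $u=u_{S_j}$ and summing over $i$, we find $\sum_i(\sigma_j\cdot\sigma_i)t_i=0$ for each $j$. The $t_i$ span $\widehat G$, so the matrix $(\sigma_j\cdot\sigma_i)$ has rank at most $n-2$ mod $p$. Its principal minors of size $n-1$ are thus divisible by $p$. By Hadamard's inequality, each lies between $0$ and the product of its diagonal entries. This product is at most $3^b$, by~\eqref{three} and the inequality $m\le3^{m/3}$ for integers $m\ge0$. So the minors vanish. Since the form is definite, the $\sigma_i$ span a lattice of rank at most $n-2$.

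By Lemma~\ref{cycle}, this lattice is unimodular and diagonalizable, and the necklace contributes three times its rank to~\eqref{three}. (For $n=2$ the lattice is zero and this is trivial.) Different necklaces span orthogonal lattices, and~\eqref{three} shows that their ranks add up to $b$. Their sum is therefore the whole intersection form.
\end{proof}

The group $H_*(M)$ has automorphisms of order $p$ for only finitely many primes $p$. So a four-manifold with a definite, nondiagonalizable form admits effective, locally linear $\bz_p\times\bz_p$ actions, homologically trivial or not, for only finitely many $p$.

\section{An equivariant decomposition}\label{sum}

Once Proposition~\ref{one} is known, the plumbing construction of~\cite[\S\S4--5]{Mc} no longer requires simple connectivity.

\begin{thm}\label{decomp}
In the situation of Theorem~\ref{finite}, suppose that $b_2(M)\ge1$ and $M^G\ne\emptyset$. (Both hold if $b_2(M)\ge3$.) Then there is an equivariant connected sum decomposition
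\[
M\cong M_0\,\#\,M_1.
\]
Here $M_0$ is a connected sum of copies of $\pm\bc P^2$ and $S^2\times S^2$ on which the action extends to a smooth torus action, and $M_1$ is a rational homology sphere.
\end{thm}

\begin{proof}
Let $S_1,\dots,S_{b+2}$ be the necklace. Near a fixed point, the orbit map is $(z,w)\mapsto(z^p,w^p)$. Near other points of the necklace, it is $(z,w)\mapsto(z,w^p)$. So $M/G$ is a manifold near the image of the necklace, and that image consists of locally flat spheres meeting transversely. By~\cite[9.3]{FQ}, these spheres have normal bundles extending the evident ones near the double points. The image of $S_1\cup\dots\cup S_b$ thus has a neighborhood $\overline P$ which is a linear plumbing of disk bundles. We may assume that $\overline P$ meets the branch set in its $b$ core spheres and one fiber at each end.

The plumbing has a standard action of $T^2$, whose nonfree orbits make up exactly this branch set. The complement of the branch set is the product of $T^2$ with a contractible space. Its only connected regular covering with group $G$ is the one induced by $t\mapsto t^p$ on $T^2$, and this map extends to a branched covering $\overline P\to\overline P$. Hence the preimage $P\subset M$ of $\overline P$ is a copy of the same plumbing, with $G$ acting as the $p$-torsion subgroup of $T^2$.

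The intersection matrix of $P$ is unimodular by Lemma~\ref{cycle}. So the lens space $\partial P$ is $S^3$, with a linear torus action. Cap off $P$ and $M-\inter P$ with linear disks to obtain $M_0$ and $M_1$. Then $M_0$ is a simply connected smooth $T^2$-manifold, and has the stated form by~\cite{OR}. It carries all of $H_2(M;\bq)$, so $M_1$ is a rational homology sphere.
\end{proof}

\section{Even forms with nonzero signature}\label{examples}

In this section $p$ is odd, $k=p(p^2-1)/24$, $c=(p^2-1)/2$, and $\zeta=e^{2\pi i/p}$.

Let $E\to X(p)$ be the elliptic modular surface of level $p$; for $p=3$ it comes from the Hesse pencil of cubics. We recall its properties from~\cite{Shioda} and~\cite[Chapter V]{BHPV}. The curve $X(p)$ is the quotient of the upper half-plane by the congruence subgroup $\Gamma(p)$, with $c$ cusps added. The complement of the cusps has Euler characteristic $-2k$, and the fiber over the image of $\tau$ is $\bc/(\bz+\tau\bz)$. The points of order dividing $p$ in these fibers form a group $G$ of sections, which acts by translation. Over each cusp lies a fiber of type $I_p$, a cycle of $p$ spheres. Hence $\chi(E)=pc=12k$, and since $c_1^2(E)=0$, the signature is $\sign(E)=-8k$.

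Remove an open disk about each cusp to obtain a compact surface $X$, and let $W\to X$ be the part of $E$ above it. This is a torus bundle with structure group $\Gamma(p)$. Each of the $c$ pieces removed from $E$ is a copy of the following manifold $U$.

Glue copies of $\bc^2$ with coordinates $(v_j,w_j)$, $j\in\bz$, by $v_{j+1}=w_j^{-1}$ and $w_{j+1}=v_jw_j^2$. The expressions $q=v_jw_j$ and $z=v_jq^j$ do not depend on $j$, and they are coordinates where $q\ne0$. Then $U$ is the quotient of the region $|q|\le\epsilon$ by the map $(z,q)\mapsto(q^pz,q)$, which shifts the charts by $p$. It deformation retracts to the cycle of spheres $q=0$. The circle acts on $U$ by $z\mapsto az$, that is, by $(v_j,w_j)\mapsto(av_j,a^{-1}w_j)$. This action fixes the $p$ nodes of the cycle and is free elsewhere.

On $Y=\partial U$, write $q=e^{2\pi i(t+it_0)}$ and $z=e^{2\pi i(x+py(t+it_0))}$, where $e^{-2\pi t_0}=\epsilon$. Then
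\[
Y=\bigl((\br/\bz)^2\times\br\bigr)\big/\bigl((x,y,t+1)\sim(x+py,y,t)\bigr).
\]
The fibers of $E$ are the tori on which $t$ is constant. The circle acts by translating $x$, making $Y$ a principal bundle over the torus $B$ with coordinates $(y,t)\in(\br/\bz)^2$. We orient circle bundles as base times fiber, and orient $B$ so that $Y$ has its boundary orientation. We call the three coordinate loops through the origin the $x$-, $y$- and $t$-circles.

Two maps of order $p$ on $Y$ commute with the circle action:
\[
\theta(z,q)=(qz,q),\qquad\rho(z,q)=(z,\zeta q).
\]
They cover the translations of $B$ by $(1/p,0)$ and $(0,1/p)$, respectively. The group $G$ acts on $Y$ as $\langle\zeta\rangle\times\langle\theta\rangle$. Both maps extend over $U$, but $\theta$ permutes the spheres, so the action on $E$ is not homologically trivial. By contrast, $\rho(v_j,w_j)=(\zeta^{-j}v_j,\zeta^{j+1}w_j)$ rotates each sphere. We will insert a cobordism between $W$ and $U$ which converts $\theta$ into a power of $\rho$.

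Take the product of a pair of pants with a circle. Denote the boundary curves of the pair of pants by $d_1,d_2,d_3$ and the circle by $\varphi$. Attach a solid torus to the third boundary component, with meridian $2d_3+\varphi$. The resulting oriented three-manifold $V$ has a circle action with isotropy groups of order at most two. It has two boundary tori $\partial_1V$ and $\partial_2V$, and $H_1(V)$ is free on $d_1,d_2$, with $\varphi=2d_1+2d_2$. Choose the bases
\begin{align*}
\lambda&=\tfrac{p-1}2\,\varphi-p\,d_1,&\eta&=\varphi-2d_1&&\text{of }H_1(\partial_1V),\\
\mu&=2p\,d_2-\varphi,&\delta&=d_2&&\text{of }H_1(\partial_2V).
\end{align*}
In $H_1(V)$ we have $\lambda=(p-1)d_2-d_1$, and consequently
\begin{equation}\label{cable}
H_1(V)=\bz\lambda\oplus\bz\delta,\qquad\mu=2\lambda,\qquad\eta=2\delta.
\end{equation}
Let $h$ be the element $(p-1)/2p$ of the circle $\br/\bz$ acting on $V$. It has order $p$ and acts freely. It translates $\partial_1V$ by $\lambda/p$, and $\partial_2V$ by $r\mu/p$, where $r=(1-p)/2$.

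Identify $\partial_1V$ linearly with $B$ so that $\lambda$ is the $y$-circle and $\pm\eta$ is the $t$-circle, choosing the sign to preserve orientation. Identify $\partial_2V$ linearly with $B$ so that $\mu$ is the $t$-circle and $\pm\delta$ is the $y$-circle, choosing the sign to reverse orientation. Then $h$ corresponds to $\theta$ on the first torus and to $\rho^r$ on the second.

The circle bundles $Y/\theta\to B/\theta$ and $Y/\rho\to B/\rho$ have the same Euler number, because both pull back to $Y\to B$ under coverings of degree $p$. Together they form a bundle over $\partial(V/h)$ with total Euler number zero. By exactness of
\[
H^2(V/h)\to H^2(\partial(V/h))\to H^3(V/h,\partial(V/h))\cong\bz,
\]
this bundle extends over $V/h$. Let $C\to V$ be the pullback of an extension. Then $S^1\times\langle h\rangle$ acts on $C$, and $\partial C=Y\sqcup-Y$, with $h$ acting as $\theta$ on the first component and as $\rho^r$ on the second. Glue $U$ to the second component, and put
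\[
Z=C\cup U.
\]
The group $S^1\times\langle h\rangle$ acts smoothly on $Z$. Its subgroup $\langle\zeta\rangle\times\langle h\rangle$ extends the action of $G$ on $\partial Z=Y$.

Define $M$ by attaching a copy of $Z$ to each boundary component of $W$. It is a closed, connected, oriented manifold with a smooth, effective $G$-action. Let $D$ be a small disk in the interior of $X$, and trivialize $W$ linearly over it as $T\times D$. Define $M'$ by gluing two copies of $M-\inter(T\times D)$, using the identity of $T$ and a reflection of $\partial D$. Thus $M'$ is an oriented $G$-manifold made of a torus bundle over $X\#X$ and $2c$ copies of $Z$.

\begin{lem}\label{H1}
The group $H_1(Z)$ is generated by $\lambda$ and $\delta$, with the single relation $2\lambda=0$. Moreover, $H_1(M)\cong\bz^{2k+1}\oplus\bz_2$ and $H_1(M')\cong\bz^{4k+3}\oplus\bz_2$.
\end{lem}

\begin{proof}
The three coordinate circles generate $H_1(Y)$. In $U$, the $x$-circle contracts to a node, the $t$-circle bounds the disk $z=1$, and the $y$-circle generates $H_1(U)\cong\bz$. So $H_1(Z)$ is obtained from $H_1(C)$ by killing an orbit and a lift of $\mu$. This gives $H_1(V)/\langle\mu\rangle$, and the first claim follows from~\eqref{cable}. The $x$-, $y$- and $t$-circles of $\partial Z$ represent $0$, $\lambda$ and $\pm2\delta$.

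The loop $1$ in $\bc/(\bz+\tau\bz)$ becomes an $x$-circle as $\tau$ approaches the cusp $\infty$, and the loop $\tau$ becomes one as $\tau$ approaches the cusp $0$. Hence the first homology of the fiber dies in $M$. In particular, so does the class $\lambda$ in each copy of $Z$. By the Mayer--Vietoris sequence, $H_1(M)$ is obtained from $H_1(X)$ by adjoining generators $\delta_1,\dots,\delta_c$ and setting the $j$th boundary circle equal to $\pm2\delta_j$. In the usual presentation of $H_1(X)$, the only relation says that the boundary circles add up to zero. It becomes $2\sum\pm\delta_j=0$. Thus $H_1(M)\cong\bz^{b_1(X)}\oplus\bz_2$, and $b_1(X)=2k+1$. The same argument applies to $M'$, with $b_1(X\#X)=4k+3$.
\end{proof}

\begin{lem}\label{trivial}
The group $G$ acts trivially on $H_*(M)$ and $H_*(M')$.
\end{lem}

\begin{proof}
By Lemma~\ref{H1} and duality, these groups have no $p$-torsion. They therefore embed in homology with coefficients in $\bz[1/p]$, which we use for the rest of the proof. With these coefficients we can average over $G$, so an extension of trivial $G$-modules is trivial. By the Mayer--Vietoris sequence, it suffices to check triviality on each piece and each gluing hypersurface.

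On the torus bundle, $G$ acts by translations of the fibers. So it acts trivially on the Leray--Serre spectral sequence, and hence on homology. On $C$ and on both of its boundary components, $G$ acts by maps of principal circle bundles which cover maps homotopic to the identity. The Gysin sequence gives the result for these. Finally, $G$ rotates each sphere of the cycle in $U$ about its two nodes, so it acts trivially on $H_*(U)$.
\end{proof}

\begin{lem}\label{sign}
We have $\chi(M)=12k$, $\sign(M)=-8k$, and $\sign(M')=-16k$.
\end{lem}

\begin{proof}
The inclusion $\partial_1V\subset V$ is an isomorphism on rational homology. In degree one this follows from~\eqref{cable}. In degree two, $\chi(V)=0$ gives $b_2(V)=1$, and $\partial_1V$ is nonzero in homology because $V$ has a second boundary component. By the Gysin sequence, the rational homology of $C$ also comes from its boundary, so $\sign(C)=0$. Clearly $\chi(C)=0$. Now $M$ is assembled from the same oriented pieces as $E$, together with copies of $C$. Additivity of the Euler characteristic and Novikov additivity give the values for $M$. The value for $M'$ follows since $\sign(T\times D)=0$.
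\end{proof}

It remains to determine the parity of the form. Here we use the fact that $\lambda$ is a torsion class which is nonzero mod $2$.

\begin{lem}\label{even}
The intersection form of $M$ is even, and $M'$ is spin.
\end{lem}

\begin{proof}
Remove small invariant open balls about the $p$ nodes from $Z$. What remains is a principal circle bundle $Z_0\to N$ over an oriented three-manifold $N$, bounded by $B$ and $p$ spheres. The orbits are null-homologous in $Z_0$, so $H_1(N)\cong H_1(Z_0)\cong H_1(Z)$. In particular, the $y$-circle $\lambda$ of $B$ is nonzero in $H_1(N;\bz_2)$.

Let $\nu$ denote an outward normal field. Like any oriented three-manifold, $N$ has a spin structure. After changing it by a class in $H^1(N;\bz_2)$, we may assume that it agrees along $\lambda$ with the one given by the frame $(\nu,\partial_y,\partial_t)$. Over $B$, the two then differ by $0$ or by the mod $2$ class of $dt$. The bundle $TZ_0$ is the sum of the pullback of $TN$ and a trivial line, so $Z_0$ inherits a spin structure. It extends over the balls to $Z$. Up to a possible twist by $dt$, its restriction to $Y$ is given by the frame
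\[
(\nu,\ \partial_y-pt\,\partial_x,\ \partial_t,\ \partial_x).
\]
These fields are well defined on $Y$, and are invariant under translations in $x$ and $y$.

The linear structure of the torus bundle identifies $TW$ with the pullback of an oriented bundle $\xi$ over $X$, namely its restriction to the zero section. We have just shown that the spin structures induced on $\partial W$ by the copies of $Z$ are pulled back from a spin structure on $\xi|_{\partial X}$. This structure extends over $X-\inter D$, since $H^2(X-\inter D,\partial X;\bz_2)=0$. Therefore $M-\inter(T\times D)$ is spin.

It follows that $w_2(M)$ is either zero or dual to $[T]$. The fiber $T$ is homologous to the preimage of $\lambda$ in $Z_0$, which is the image of $\lambda$ under the Gysin homomorphism $H_1(N)\to H_2(Z_0)$. Since $2\lambda=0$, we have $2[T]=0$ in $H_2(M)$. So $a\cdot T=0$ for all $a\in H_2(M)$, and hence $a\cdot a\equiv\langle w_2(M),a\rangle=0\pmod 2$.

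Finally, the spin structure on $T\times\partial D$ is also pulled back from the base. It is thus given by the product framing, possibly twisted by the generator of $H^1(\partial D;\bz_2)$. The gluing map used to define $M'$ preserves both of these structures, so $M'$ is spin.
\end{proof}

Lemmas~\ref{H1} and~\ref{sign} give $b_2(M)=16k$. The form of $M$ is therefore indefinite, and is determined by its rank, signature and parity. An even split form has signature zero. We conclude:

\begin{thm}\label{counter}
Let $p$ be an odd prime, and let $k=p(p^2-1)/24$. Then $\bz_p\times\bz_p$ acts smoothly, effectively, and trivially on integral homology on
\begin{enumerate}
\item a closed, connected, oriented four-manifold with $H_1\cong\bz^{2k+1}\oplus\bz_2$ and intersection form $k(-E_8)\oplus4kH$, and
\item a closed, connected spin four-manifold of signature $-16k$.
\end{enumerate}
Neither intersection form is split.
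\end{thm}

\begin{cor}
Let $Q$ be an even unimodular form whose signature is divisible by $p(p^2-1)/3$. For all large $m$, the form $Q\oplus mH$ is realized by a closed four-manifold with a smooth, effective, homologically trivial $\bz_p\times\bz_p$ action. For $p=3$, this applies to every even unimodular form.
\end{cor}

\begin{proof}
The nodes are fixed points of $G$ in $M$. Any two faithful, oriented, four-dimensional real representations of $G$ differ by an automorphism of $G$. After changing the actions by such automorphisms, we can therefore form equivariant connected sums of copies of $\pm M$ and of $S^2\times S^2$ with its product action. These realize the stated forms, by the classification of indefinite forms. For $p=3$ the condition is divisibility by $8$, which always holds.
\end{proof}

\section{Questions}

Three cases of McCooey's question are not settled by these results.
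\begin{enumerate}
\item Does Theorem~\ref{finite} hold for $p=2$ and $p=3$ when $H_1(M)$ has $p$-torsion? The Burniat and Kulikov surfaces show that the singular set can be more complicated, but their forms are split. For $p=2$ we know no counterexample even with $H_1(M)$ infinite.
\item Is there a counterexample with $H_1(M)$ torsion-free, or with $b_1(M)$ bounded independently of $p$? Lemma~\ref{even} depends on a class of order two, and the smallest of our examples has $p=3$ and $b_1=3$.
\item Can the bound on $p$ be removed from Theorem~\ref{definite}? By Donaldson's theorem~\cite{Donaldson}, a counterexample could not be smoothable.
\end{enumerate}

\end{document}
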